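# Optimal quantum typicality for energy flow between two spin-chain domains at arbitrary temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the dynamics of two spin chains joined at different temperatures can be obtained from $N$ pure states. At low temperatures, independent random states give an error of order $N^{-1/2}$, and normalizing them individually adds a bias. We construct correlated random states without bias whose error is at most $(1+o(1))/(2N)$ times the norm of the observable, uniformly in temperatures, system size, time, and model. We prove that no linear sampling scheme has a smaller constant. For every given pair of temperatures and every Schmidt rank of the propagated states, we also find the optimal number of states up to a universal factor, even among adaptive algorithms. We apply these results to the energy current in critical and gapped chains.

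## I. Introduction

Understanding how isolated quantum many-body systems carry conserved quantities is a central task of nonequilibrium physics [1]. A particularly clean protocol joins two systems that have been prepared at different temperatures. For critical chains, the resulting energy current is predicted by conformal field theory (CFT) [2], and for integrable chains by generalized hydrodynamics [3,4].

A numerical method that needs neither property is dynamical quantum typicality (DQT), which replaces the density matrix by random pure states [5–7]. Beckemeyer *et al.* [8] recently applied DQT to this protocol at low temperatures and found agreement with the analytical predictions. Their error bound per state is $\mathcal O(D_\text{eff}^{-1/2})$, where $D_\text{eff}$ is the number of thermally occupied levels. Since $D_\text{eff}$ is close to one in their regime, they average over $N=100$ independent states. They leave open the role of entanglement between the two halves, and they expect gapped chains to be more difficult.

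The low-temperature fluctuations of random-state methods are well documented [9]. The best available remedy is deflation, where a low-lying subspace is treated exactly and the remainder is sampled [10–12]. It underlies the trace estimators Hutch++ and XTrace [13,14] and yields errors of order $1/N$. Optimal schemes are known for deterministic truncation in the Hilbert–Schmidt norm [15], for unbiased approximation in that norm [16], and for the unweighted trace, i.e., infinite temperature [17]. Random product and matrix product states have been analyzed as probes of the unweighted trace [18–20]. To our knowledge, the smallest achievable error for bounded observables at finite temperature has not been determined.

In this work, we determine it in two senses. First, we show that the optimal temperature-independent error of linear schemes is asymptotically $1/(2N)$. In terms of the variance, this is four times smaller than for optimally tuned deflation with exact eigenstates and Gaussian sampling. Second, we give a formula for the optimal number of states at each pair of temperatures and each Schmidt rank. We also show that the rate $1/N$ can be reached with expectation values in product states alone. All results are analytical.

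The paper is organized as follows. Sections II and III introduce the setup and the models. In Sec. IV, we review DQT and construct the new sampling schemes. We state the results in Sec. V and conclude in Sec. VI. The proofs are given in the appendices.

## II. Setup

We consider $L$ spins $1/2$, split into halves of dimension $d=2^{L/2}$, with total dimension $D=d^2$. The Hamiltonian and the initial state are

$$H=H_L+H_R+H_C,\qquad \rho=\rho_L\otimes\rho_R,\qquad \rho_{L,R}=\frac{e^{-H_{L,R}/T_{L,R}}}{Z_{L,R}}, \tag{1}$$

where $H_C$ couples the halves and $\hbar=k_B=1$. The limits of zero and infinite temperature are included.

We denote the eigenvalues of $\rho_L$, $\rho_R$, and $\rho$ in decreasing order by $p_i$, $q_j$, and $r_s$, and continue these lists by zeros. Each eigenstate $|s\rangle=|i,j\rangle$ is a product state. Ties are ordered lexicographically, so that $s\ge\max(i,j)$. The effective dimension and the tail of the purity are

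$$D_\text{eff}=\frac1{r_1},\qquad \tau_m(\rho)=\sum_{s>m}r_s^2\le r_{m+1}(1-mr_{m+1})\le\frac1{4m}. \tag{2}$$

The observable $O$ of main interest is the energy current $J_0=i[H_L,H_C]$. We measure all errors in units of the operator norm $\|O\|$. The task is thus to compute

$$\text{tr}[\rho A],\qquad A=e^{iHt}Oe^{-iHt}/\|O\|. \tag{3}$$

Like the bound of Ref. [8], our analysis uses only that $A$ is Hermitian with $\|A\|\le1$, and "worst case" refers to the supremum over all such $A$. Since $\sum_{s'}|A_{ss'}|^2\le1$, any real numbers $z_s$ satisfy

$$\sum_{s,s'}z_sz_{s'}|A_{ss'}|^2\le\sum_s z_s^2. \tag{4}$$

## III. Models

The Hamiltonians in Eq. (1) are arbitrary. For short-range chains, $\|J_0\|$ does not depend on $L$. Examples are the transverse-field Ising chain and the XXZ chain with bond terms

$$h_r=J\left(S^x_rS^x_{r+1}+S^y_rS^y_{r+1}+\Delta S^z_rS^z_{r+1}\right). \tag{5}$$

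For illustration, we use two XX chains ($\Delta=0$) of even length $\ell=L/2$. Each has doubly degenerate fermionic excitation energies

$$\epsilon_m=J\sin\frac{\pi(2m-1)}{2(\ell+1)}\ge\frac{J(2m-1)}{\ell+1},\qquad m=1,\dots,\ell/2 .$$

A half at temperature $T$ contributes $2\sum_m\ln(1+e^{-\epsilon_m/T})$ to $\ln D_\text{eff}$. The summand is decreasing and convex in $\epsilon_m$. Inserting the lower bound therefore gives a midpoint sum that is bounded by the corresponding integral, and

$$\ln D_\text{eff}\le\Theta=\frac{\pi^2(L+2)(T_L+T_R)}{24J}. \tag{6}$$

## IV. Methods

### A. Dynamical typicality

A *linear scheme* with $N$ states approximates Eq. (3) by

$$\sum_{k=1}^Nw_k\langle\psi_k|A|\psi_k\rangle=\text{tr}[\rho A]+\varepsilon. \tag{7}$$

The real weights and the states may have any joint distribution that does not depend on $A$. Each term requires one propagation in real time. An overbar denotes the average over realizations, and $\sigma^2=\overline{\varepsilon^2}$ is the mean-square error. A scheme is unbiased if $\overline\varepsilon=0$ for all $A$.

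Standard DQT takes $|\psi_k\rangle=\sqrt\rho\,|\Phi_k\rangle$, where all coefficients of the $|\Phi_k\rangle$ are independent standard complex Gaussians. For $w_k=1/N$, Wick's theorem gives

$$\sigma^2=\frac1N\sum_{s,s'}r_sr_{s'}|A_{ss'}|^2\le\frac1{ND_\text{eff}}. \tag{8}$$

Reference [8] mainly uses products of such states for the two halves and normalizes each realization before averaging. It is known that normalized realizations have to be reweighted [21], and the effect of omitting this is large at low temperatures. As shown in Appendix A, the unweighted average converges to an ensemble with left populations

$$\tilde p_i=p_i\left[\ln(1/\eta)+\mathcal O(1)\right],\qquad i\ge2, \tag{9}$$

as $\eta=1/p_1-1\to0$, and likewise on the right. For a given finite half with a unique ground state and gap $E_g$, all excited populations are thus too large by a factor $E_g/T_L+\mathcal O(1)$, however large $N$ is.

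Deflation propagates the $K<N$ leading eigenstates and samples the rest with $N-K$ Gaussian states. By Eqs. (4) and (8), its worst-case variance is

$$\sigma^2=\frac{\tau_K(\rho)}{N-K}. \tag{10}$$

For $K=N/2$, Eq. (2) gives $\sigma\le1/N$. For $N+1$ equally populated levels, every $K$ gives $\sigma\ge1/(N+1)$. The temperature-independent error of this method is therefore asymptotically $1/N$.

### B. Correlated states

Deflation spends a whole propagation on each leading level. The *Fourier scheme* instead lets every state serve both purposes. It takes $w_k=1/N$ and

$$|\psi_k\rangle=\sum_{s\le N}\sqrt{r_s}\,e^{2\pi iks/N}|s\rangle+Q\sqrt\rho\,|\Phi_k\rangle, \tag{11}$$

where $Q$ projects onto the levels $s>N$. Cancelling off-diagonal elements by orthogonal phase patterns is an idea from matrix probing [22].

The optimal constant requires correlations that depend gradually on the weights. For the *resolvent scheme*, fix $0<\delta<1/2$ and put $c_s=(1-\delta)^2Nr_s$. We call a level heavy if $c_s>1-\delta$, light if $c_s\le1/4$, and intermediate otherwise. Each heavy eigenstate is propagated separately with weight $r_s$, which leaves $n$ of the $N$ states.

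For every other level, we draw an independent standard complex Gaussian vector $g_s\in\mathbb C^n$. We set $\lambda_s=c_s/(1-c_s)$ for intermediate levels and $\lambda_s=0$ for light ones, and form the $n\times n$ matrix

$$W=\kappa+\frac1n\sum_s\lambda_sg_sg_s^\dagger,\qquad \kappa=1-\frac1n\sum_{s\ \text{interm.}}c_s. \tag{12}$$

The remaining states have $w_k=1$ and read

$$|\psi_k\rangle=\sum_{s\ \text{not heavy}}\sqrt{r_s}\,(x_s)_k|s\rangle,\qquad x_s=\frac{W^{-1/2}g_s}{\sqrt{\nu_s}}. \tag{13}$$

Here, $\nu_s=g_s^\dagger W^{-1}g_s$ for intermediate levels and $\nu_s=\text{tr}\,W^{-1}$ for light ones. The factor $W^{-1/2}$ suppresses directions occupied by strongly populated levels and thereby reduces the spurious coherences that involve them.

Neither scheme needs a full diagonalization. Only the leading $N$ or at most $4N$ levels enter explicitly, and they are products of low-lying eigenstates of the halves. Each of $Z_L$ and $Z_R$ follows from $d$ imaginary-time propagations in dimension $d$, comparable to one propagation in dimension $D$. If the components in Eq. (13) are taken in the eigenbasis of $W$, which leaves Eq. (7) unchanged, the light parts of different states are independent Gaussian vectors for given $W$. They can be drawn in any basis and filtered in imaginary time. The states are propagated one by one, with $\mathcal O(D+N^2)$ memory.

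### C. States with limited entanglement

Next, we construct $n\ge2$ states of Schmidt rank at most $\chi$ for a set $\mathcal P$ of left levels and a set $\mathcal Q$ of right levels. Let $M=n\chi$. We cut $\mathcal P$ into consecutive groups of $M$ levels, where the last group may be shorter. Independently for each group, its levels receive distinct, uniformly random labels $(l_i,\alpha_i)\in\mathbb Z_n\times\mathbb Z_\chi$. Labels $(l'_j,\alpha'_j)$ on $\mathcal Q$ are drawn independently in the same way.

With independent uniform phases $\theta_i,\theta'_j$, we take $w_k=1/n$ and

$$\langle i,j|\psi_k\rangle=\sqrt{p_iq_j}\;e^{\mathrm i(\theta_i+\theta'_j)}\,e^{2\pi\mathrm ik(l_i+l'_j)/n}\,e^{2\pi\mathrm i\alpha_i\alpha'_j/\chi} \tag{14}$$

on $\mathcal P\times\mathcal Q$, and zero elsewhere. Only the last factor entangles the halves, and it has rank at most $\chi$. Additive random labels are borrowed from tensor sketching [23]. Here they are drawn without replacement in the order of the thermal weights.

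To discuss optimality, we also admit *general algorithms*. Such an algorithm knows $\rho$ and chooses $N$ states of Schmidt rank at most $\chi$, possibly at random and adaptively. It receives the full vectors $A|\psi_k\rangle$ and may process them in any way. Each vector costs a forward and a backward propagation. We denote the infimum of the worst-case $\sigma$ over these algorithms by $\sigma_\chi(N)$.

## V. Results

We begin with bounds that hold at all temperatures.

**Theorem 1.** *The Fourier and resolvent schemes are unbiased. For all $\rho$, $A$, and $N$, the Fourier scheme satisfies*

$$\sigma\le\min\left\{\frac1{\sqrt{ND_\text{eff}}},\ \frac1{\sqrt2\,N}\right\}, \tag{15}$$

*and the resolvent scheme satisfies*

$$\sigma\le\frac{1+C_\delta N^{-1/4}}{2(1-\delta)^2N}, \tag{16}$$

*where $C_\delta$ depends only on $\delta$. If $\rho$ is the uniform mixture of $2N$ levels, every linear scheme has a worst-case error of at least $1/(2N+1)$. Hence,*

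$$\lim_{N\to\infty}N\,\sup_\rho\ \inf_{\text{linear schemes}}\ \sup_{\|A\|\le1}\sigma=\frac12. \tag{17}$$

The supremum over $\rho$ includes all system sizes. The extremal state occurs within Eq. (1): take $T_L,T_R\to0$, a ferromagnetic Heisenberg chain of $2N-1$ sites on the left, and a right half with a unique ground state.

For the value $N=100$ of Ref. [8], Eq. (15) guarantees $\sigma<0.0071$ for every model, temperature, size, and time. Obtaining the same guarantee from Eq. (8) takes about $2\times10^4/D_\text{eff}$ states. To resolve the CFT current $\pi c(T_L^2-T_R^2)/12$ [2] to fixed relative accuracy at fixed $T_R/T_L\neq1$, Eq. (15) requires $N\propto T_L^{-2}$. At $D_\text{eff}\approx1$, Eq. (8) requires $N\propto T_L^{-4}$.

We now turn to given temperatures and a given Schmidt rank. The relevant quantity is

$$b_\chi(N)^2=\frac{\tau_N(\rho_L\otimes\rho_R)}N+\frac{\tau_{N\chi}(\rho_L)+\tau_{N\chi}(\rho_R)}{N\chi}. \tag{18}$$

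**Theorem 2.** *For all $\rho_L$, $\rho_R$, and $\chi\ge1$,*

$$\sigma_\chi(5N)\le\sqrt2\,b_\chi(N)\quad(N\ge2),\qquad \sigma_\chi(N)\ge\frac{b_\chi(4N)}{100}\quad(N\ge1). \tag{19}$$

For positive integers $k$, we have $b_\chi(kN)\le b_\chi(N)/\sqrt k$. Up to a universal factor, the least $N\geq1$ that achieves a prescribed error is therefore the least $N$ for which $b_\chi(N)$ falls to that error. This holds for each individual pair of thermal states.

Equation (18) describes the interpolation between product and fully entangled states that was left open in Ref. [8]. Entanglement enters only the second term, and only through the product $N\chi$. By Eq. (2), this term never exceeds $1/[2(N\chi)^2]$. At infinite temperature and $N\le D$, for example,

$$b_\chi(N)^2=\frac{1-N/D}{ND}+\frac{2\max(0,\,1-N\chi/d)}{N\chi d}. \tag{20}$$

For a few product states, the error is set by the dimension of one half, as noted in Ref. [8], and the lower bound shows that this is unavoidable. The penalty disappears once $N\chi\ge d$.

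The algorithm behind Theorem 2 uses matrix elements between different propagated states. The rate $1/N$ does not depend on this freedom.

**Theorem 3.** *For all $\rho_L$, $\rho_R$, and $N$, there is an unbiased linear scheme with nonnegative weights and at most $N$ product states such that $\sigma\le50/N$ for all $A$.*

At fixed temperatures, the convergence can be much faster than $1/N$. Let $D_\gamma=\sum_s(r_s/r_1)^{1/\gamma}$ be the effective dimension at temperatures $\gamma T_L$ and $\gamma T_R$, with $\gamma\ge1$. Monotonicity gives $r_s\le(D_\gamma/s)^\gamma$, and the same bound holds for $p_s$ and $q_s$. Summing the tails yields $b_\chi(N)\le\sqrt3\,(D_\gamma/N)^\gamma$. For two XX chains, Eq. (6) gives $\ln D_\gamma\le\gamma\Theta$, and the choice $\gamma=\ln N/(2\Theta)$ leads to

$$b_\chi(N)\le\sqrt3\,\exp\left[-\frac{(\ln N)^2}{4\Theta}\right],\qquad N\ge e^{2\Theta}. \tag{21}$$

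This bound decays faster than any power of $N$, already for $\chi=1$, and it depends on size and temperatures only through $\Theta$.

Finally, we consider gapped chains with unique ground states. The thermal part of the signal, $\text{tr}[\rho A]-A_{11}$, is at most twice the excited weight $1-1/D_\text{eff}$, which is exponentially small in the ratio of gap and temperature. By Eq. (9), individually normalized states misrepresent this weight by a diverging factor. This confirms the difficulty anticipated in Ref. [8] for that estimator. If we instead propagate $|1\rangle$ separately and apply Eq. (15) to the normalized remainder, we obtain

$$\sigma\le\frac{1-1/D_\text{eff}}{\sqrt2\,(N-1)}. \tag{22}$$

Relative to the excited weight, the guaranteed accuracy is then independent of the gap and the temperatures.

## VI. Conclusion

In summary, we have identified the best accuracy that pure-state sampling can guarantee for the dynamics of two domains at different temperatures. Correlated random states reach the asymptotically optimal uniform error $1/(2N)$ of linear schemes. At given temperatures and Schmidt rank, the optimal number of states follows from Eq. (18) up to a universal factor.

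Our upper bounds apply to the energy current of every chain. The lower bounds concern methods that must work for all bounded observables, and they do not exclude gains from special structure such as integrability. The constants in Theorems 2 and 3 are not optimized, and $C_\delta$ has not been evaluated, so Eq. (15) is the bound to use at moderate $N$. Open problems include the exact optimum at finite $N$ and the extension of Eq. (18) to many domains.

## Appendix A: Details on the normalization bias

Let $y_i=p_i/p_1$, so that $\eta=\sum_{i\ge2}y_i$. By phase invariance, the average normalized state of the left half is diagonal. Its populations are $\tilde p_i=\overline{y_ie_i/\sum_jy_je_j}$, with independent exponential variables $e_j$ of mean one. Using $1/x=\int_0^\infty e^{-ux}du$, we find for $i\ge2$

$$\frac{\tilde p_i}{y_i}=\int_0^\infty\frac{du}{(1+u)(1+uy_i)\prod_{j\ge2}(1+uy_j)}. \tag{A1}$$

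The factor multiplying $1+u$ in the denominator lies between $1+\eta u$ and $e^{2\eta u}$. Both resulting integrals equal $\ln(1/\eta)+\mathcal O(1)$ as $\eta\to0$. Since $y_i=(1+\eta)p_i$, Eq. (9) follows.

## Appendix B: Details on the uniform error bounds

### 1. Fourier scheme

Let $|u_k\rangle$ be the first term in Eq. (11). Fourier orthogonality gives $N^{-1}\sum_k|u_k\rangle\langle u_k|=(1-Q)\rho$, so the scheme is unbiased. The $N$ expectation values are independent. By Wick's theorem, the $k$th has variance $2\langle u_k|AQ\rho A|u_k\rangle+\text{tr}[(Q\rho A)^2]$. Thus,

$$\sigma^2=\frac1N\sum_{\max(s,s')>N}r_sr_{s'}|A_{ss'}|^2, \tag{B1}$$

which never exceeds the variance in Eq. (8).

Put $r=r_{N+1}$, and let $a_s=r(r_s-r)$ for $s\le N$ and $a_s=rr_s$ for $s>N$. If $s\le N<s'$, then $r_sr_{s'}=(r_s-r)r_{s'}+rr_{s'}\le a_s+a_{s'}$. The same bound holds if $s,s'>N$. All $a_s$ are nonnegative, so

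$$\sum_{\max(s,s')>N}r_sr_{s'}|A_{ss'}|^2\le2\sum_sa_s=2r(1-Nr)\le\frac1{2N}. \tag{B2}$$

This proves Eq. (15).

### 2. Resolvent scheme

There are at most $\sum_\text{heavy}c_s/(1-\delta)$ heavy levels, and all $c_s$ add up to $(1-\delta)^2N$. Hence $n-\sum_\text{not heavy}c_s\ge\delta N$, which implies

$$n\ge\delta N,\qquad\kappa\ge\delta,\qquad\lambda_s\le\frac1\delta,\qquad\frac1n\sum_s\lambda_s\le\frac1\delta. \tag{B3}$$

In the rest of this subsection, sums exclude heavy levels, and constants in $\mathcal O(\cdot)$ depend only on $\delta$.

The operator $\sum_k|\psi_k\rangle\langle\psi_k|$ has elements $\sqrt{r_sr_{s'}}\,x_{s'}^\dagger x_s$. The joint distribution of the $x_s$ is invariant under a separate phase rotation of each vector. The off-diagonal elements therefore have mean zero and are uncorrelated with each other and with the diagonal.

For intermediate levels, $\|x_s\|=1$. Given the intermediate vectors, the light $x_s$ are independent Gaussians with covariance $\Sigma=W^{-1}/\text{tr}\,W^{-1}$. Their squared norms have mean one and variance $\text{tr}\,\Sigma^2\le1$. The scheme is thus unbiased, and

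$$\sigma^2=\sum_{s,s'}r_sr_{s'}\pi_{ss'}|A_{ss'}|^2. \tag{B4}$$

Here, $\pi_{ss'}=\overline{|x_s^\dagger x_{s'}|^2}$ for $s\ne s'$. On the diagonal, $\pi_{ss}=\overline{\text{tr}\,\Sigma^2}$ for light levels and $\pi_{ss}=0$ otherwise. We will show that

$$\pi_{ss'}\le\left[1+\mathcal O(n^{-1/4})\right]\frac{v_sv_{s'}}B,\qquad v_s=\frac1{1+\lambda_s},\qquad B=n-\sum_{s\ \text{interm.}}c_s^2. \tag{B5}$$

Since $\pi_{ss'}\le1$, $v_s\ge\delta$, and $\delta n\le B\le n$, it suffices to consider large $n$. We use the leave-one-out method of random matrix theory [24] in three steps.

*Step 1: the trace of the resolvent.* Write $X\approx X'$ if $(\overline{|X-X'|^{12}})^{1/12}=\mathcal O(n^{-1/2})$. If $G$ is Hermitian, independent of $g_s$ and $g_{s'}$, and $\|G\|\le1/\delta$, then

$$g_s^\dagger Gg_{s'}/n\approx\delta_{ss'}\,\text{tr}\,G/n. \tag{B6}$$

Indeed, in the eigenbasis of $G$, the difference is a sum of $n$ independent centered terms whose moments of order $k$ are $\mathcal O(n^{-k})$, and the Marcinkiewicz–Zygmund inequality applies. Moreover, by eigenvalue interlacing, removing up to two rank-one terms from $W$ changes $\text{tr}(W+z)^{-1}$ and $\text{tr}\,W^{-2}$ by $\mathcal O(1)$, for any $z\ge0$.

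Let $f(z)=\text{tr}(W+z)^{-1}/n$. Let $W_s$ be $W$ without the term $s$, and $y_s=g_s^\dagger(W_s+z)^{-1}g_s/n$. Then $y_s\approx f(z)$, uniformly in $s$ and $z$. Taking the trace of $(W+z)(W+z)^{-1}$ and using the Sherman–Morrison formula gives

$$1=(\kappa+z)f(z)+\frac1n\sum_s\frac{\lambda_sy_s}{1+\lambda_sy_s}. \tag{B7}$$

The term $s$ has Lipschitz constant $\lambda_s$ in $y_s\geq0$. Equation (B3) and the triangle inequality thus yield

$$F(f(z))+zf(z)\approx1,\qquad F(y)=\kappa y+\frac1n\sum_s\frac{\lambda_sy}{1+\lambda_sy}. \tag{B8}$$

The function $F$ is concave, with $F(0)=0$, $F(1)=1$, $F'\ge\delta$, and $F'(1)=B/n$. Therefore $f(z)\approx f_0(z)$, where $f_0(z)\in(0,1]$ solves $F(f_0)+zf_0=1$. We have $f_0(0)=1$. Concavity gives $1\le1-(B/n)[1-f_0(z)]+z$, that is, $1-f_0(z)\le zn/B$.

*Step 2: the squared resolvent.* Since $W\ge\delta$,

$$\frac1n\text{tr}\,W^{-2}\le\left(1+\frac z\delta\right)\frac{f(0)-f(z)}z.$$

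Averaging at $z=n^{-1/4}$ and using Step 1, we obtain

$$\frac{\overline{\text{tr}\,W^{-2}}}{n^2}\le\frac{1+\mathcal O(n^{-1/4})}B. \tag{B9}$$

*Step 3: the overlaps.* Fix $s\ne s'$, and let $G$ be the inverse of $W$ with both terms removed. For $a,a'\in\{s,s'\}$, define $Y_{aa'}=g_a^\dagger Gg_{a'}/n$, and let $\Lambda=\text{diag}(\lambda_s,\lambda_{s'})$. By Step 1, $Y_{aa'}\approx\delta_{aa'}$. By interlacing, $\overline{|Y_{ss'}|^2}=\overline{\text{tr}\,G^2}/n^2$ obeys the bound (B9).

The Woodbury identity shows that the $2\times2$ matrix with elements $g_a^\dagger W^{-1}g_{a'}/n$ equals $Y(1+\Lambda Y)^{-1}$. Its off-diagonal element is $Y_{ss'}/\det(1+\Lambda Y)$.

Consider the event that $f(0)-1$ and all $Y_{aa'}-\delta_{aa'}$ have modulus at most $n^{-1/4}$. On this event, up to factors $1+\mathcal O(n^{-1/4})$, the determinant equals $1/(v_sv_{s'})$, and $\nu_a/n$ equals $v_a$ for both types of levels. Consequently,

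$$|x_s^\dagger x_{s'}|^2=\left[1+\mathcal O(n^{-1/4})\right]v_sv_{s'}|Y_{ss'}|^2. \tag{B10}$$

By Markov's inequality, the complementary event has probability $\mathcal O(n^{-3})$. Since $\overline{\|x_s\|^4\|x_{s'}\|^4}\le4$, the Cauchy–Schwarz inequality bounds its contribution to $\pi_{ss'}$ by $\mathcal O(n^{-3/2})$. This is absorbed in the error term because $v_sv_{s'}/B\ge\delta^2/n$.

We have shown Eq. (B5) for $s\ne s'$. For a light level, $\pi_{ss}$ equals the mean squared overlap with an additional light vector, so the same bound holds.

It remains to insert Eq. (B5) into Eq. (B4). We have $c_sv_s=c_s(1-c_s)$ for intermediate levels and $c_sv_s=c_s$ for light ones. In both cases $c_sv_s\le1/4$. Also, $\sum_sc_s\le n$ implies $\sum_sc_sv_s\le B$. With Eq. (4),

$$\sigma^2\le\frac{1+\mathcal O(n^{-1/4})}{(1-\delta)^4N^2}\,\frac{\sum_s(c_sv_s)^2}B\le\frac{1+\mathcal O(N^{-1/4})}{4(1-\delta)^4N^2}. \tag{B11}$$

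This proves Eq. (16).

### 3. Lower bound

We adapt the symmetrization argument of Ref. [17]. Let $\rho=P/(2N)$ with a projector $P$ of rank $2N$, and let $\sigma$ be the worst-case error of a linear scheme. The operator $X=\sum_kw_kP|\psi_k\rangle\langle\psi_k|P$ has rank at most $N$. Its traceless part $X_0$ on the range of $P$ thus satisfies

$$\text{tr}\,X_0^2=\text{tr}\,X^2-\frac{(\text{tr}\,X)^2}{2N}\ge\frac{(\text{tr}\,X)^2}{2N}. \tag{B12}$$

Let $A$ be supported on this range, with $N$ eigenvalues $+1$, $N$ eigenvalues $-1$, and a Haar-random eigenbasis. Then $\text{tr}[\rho A]=0$. By Schur orthogonality, the Haar average of $(\text{tr}[XA])^2$ is $2N\,\text{tr}\,X_0^2/(4N^2-1)$. Hence $\sigma^2\ge\overline{(\text{tr}\,X)^2}/(4N^2)$.

The choice $A=P$ gives $\overline{(\text{tr}\,X-1)^2}\le\sigma^2$, so that $[\overline{(\text{tr}\,X)^2}]^{1/2}\ge1-\sigma$. Together, these bounds give $2N\sigma\ge1-\sigma$, as claimed. Equation (17) follows by taking first $N\to\infty$ and then $\delta\to0$ in Eq. (16). ∎

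## Appendix C: Details on the error bounds for limited entanglement

### 1. Variance of the states in Eq. (14)

Write $i\not\sim i'$ if two levels lie in different groups, and define

$$A^L_{ii'}=\sum_{j\in\mathcal Q}q_jA_{ij,i'j},\qquad A^R_{jj'}=\sum_{i\in\mathcal P}p_iA_{ij,ij'}.$$

These matrices satisfy $\|A^L\|\le\sum_{\mathcal Q}q_j$ and $\|A^R\|\le\sum_{\mathcal P}p_i$. We claim that Eq. (14) gives an unbiased estimate of $\sum_{s\in\mathcal P\times\mathcal Q}r_sA_{ss}$ with variance at most

$$\frac1{n-1}\sum_{s,s'}r_sr_{s'}|A_{ss'}|^2+\frac1M\sum_{i\not\sim i'}p_ip_{i'}|A^L_{ii'}|^2+\frac1M\sum_{j\not\sim j'}q_jq_{j'}|A^R_{jj'}|^2, \tag{C1}$$

where all levels are restricted to $\mathcal P$ and $\mathcal Q$.

The diagonal elements of $n^{-1}\sum_k|\psi_k\rangle\langle\psi_k|$ are exactly $p_iq_j$. The element between $(i,j)$ and $(i',j')$ vanishes unless $l_i+l'_j=l_{i'}+l'_{j'}$ in $\mathbb Z_n$. We collect the off-diagonal terms according to their dependence on the phases $\theta,\theta'$. The resulting contributions have mean zero, are mutually uncorrelated, and are of three types.

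(i) For $i\ne i'$ and $j\ne j'$, each matrix element forms its own contribution. The difference $l_i-l_{i'}$ takes any given value with probability at most $\chi/(M-1)\le1/(n-1)$. This gives the corresponding terms of the first sum in Eq. (C1).

(ii) For a fixed pair $i\ne i'$, the terms with $j=j'$ form one contribution. It vanishes unless $l_i=l_{i'}$, which has probability at most $1/n$. In that case, its squared modulus is

$$p_ip_{i'}\Big|\sum_j\zeta_jz_j\Big|^2,\qquad\zeta_j=e^{2\pi\mathrm i(\alpha_i-\alpha_{i'})\alpha'_j/\chi},\qquad z_j=q_jA_{i'j,ij}.$$

If also $\alpha_i=\alpha_{i'}$, the sum equals $A^L_{i'i}$. Such a complete coincidence of labels is impossible within a group and has probability $1/M$ otherwise. This gives the second sum in Eq. (C1).

If $\alpha_i\ne\alpha_{i'}$, the values of $\zeta_j$ over all $M$ right labels add up to zero. For $j\ne j'$, the average of $\zeta_j\zeta_{j'}^*$ is then $-1/(M-1)$ within a group and zero otherwise. Therefore,

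$$\overline{\Big|\sum_j\zeta_jz_j\Big|^2}=\frac M{M-1}\sum_j|z_j|^2-\frac1{M-1}\sum_\text{groups}\Big|\sum_{j\in\text{group}}z_j\Big|^2.$$

We drop the negative term and use $M/[n(M-1)]\le1/(n-1)$. This gives the terms with $j=j'$ in the first sum.

(iii) The case $i=i'$, $j\ne j'$ is symmetric to (ii), which completes the proof of Eq. (C1).

### 2. Upper bound in Theorem 2

Take $n=N$ and $M=N\chi$. We first compute $A|s\rangle$ for the product states $s\le N$, which gives $\sum_{s\le N}r_sA_{ss}$ exactly. The remainder is $\text{tr}[\rho\,QAQ]$.

We split the levels of each half into the first $M$ and the rest, and use Eq. (14) independently on the four resulting sets $\mathcal P\times\mathcal Q$. The values $\langle\psi_k|QAQ|\psi_k\rangle$ are available, because

$$AQ|\psi_k\rangle=A|\psi_k\rangle-\sum_{s\le N}\langle s|\psi_k\rangle A|s\rangle.$$

In total, at most $5N$ states of Schmidt rank at most $\chi$ are used.

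We now apply Eq. (C1) to $QAQ$, which has norm at most one. By Eq. (4), the four first terms add up to at most $\tau_N(\rho)/(N-1)$. The second term is absent if $\mathcal P$ consists of the first $M$ levels, since these form a single group. Otherwise, it is at most $(\sum_{\mathcal Q}q_j)^2\tau_M(\rho_L)/M$, and the two choices of $\mathcal Q$ together give at most $\tau_M(\rho_L)/M$. The third term is treated likewise. Thus,

$$\sigma^2\le\frac{\tau_N(\rho)}{N-1}+\frac{\tau_M(\rho_L)+\tau_M(\rho_R)}M\le2\,b_\chi(N)^2. \tag{C2}$$

### 3. Lower bound in Theorem 2

We first show that, for any density matrix $\rho$, every algorithm using $n$ unrestricted products $A|\psi\rangle$ has a worst-case error

$$\sigma^2\ge\frac1{3200}\,\frac{\tau_{4n}(\rho)}{4n}. \tag{C3}$$

Gaussian random matrices are a standard tool for lower bounds of this kind [25]. To capture the whole spectrum of $\rho$, we place an independent one on each dyadic range of levels.

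For $a\ge1$, let $m_a=2^an$, and consider those blocks of levels $m_a<s\le2m_a$ that fit into the Hilbert space. We draw

$$A=\frac1{10}\bigoplus_a(\mu_a+G_a), \tag{C4}$$

with $A=0$ on all other levels. Here, $G_a$ belongs to the Gaussian unitary ensemble with entry variance $1/m_a$, and $\mu_a$ is a centered real Gaussian of variance $1/(nm_a)$. All of them are independent.

For a unit vector $x$, the number $x^\dagger(\mu_a+G_a)x$ is a centered Gaussian of variance at most $2/m_a$. The unit sphere has a $1/4$-net of at most $9^{2m_a}$ points, and the norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net. Hence,

$$\text{Prob}(\|A\|>1)\le\sum_a2\cdot81^{m_a}e^{-25m_a/4}<0.1. \tag{C5}$$

We run the algorithm on this $A$, extending it arbitrarily to $\|A\|>1$, and condition on its internal randomness. Each state $|\psi_k\rangle$ is then determined by the earlier answers, and each answer is linear in $A$. By induction on $k$, the distribution of $A$ given all answers is the same Gaussian distribution as if these states had been fixed beforehand.

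For fixed states, choose an orthonormal basis of each block such that the span of its first $n$ vectors contains the projections of all $|\psi_k\rangle$. The first $n$ columns of the blocks determine the answers. Conditioning on these columns can therefore only reduce the variance of $\text{tr}[\rho A]$.

Among their entries, only the $n$ diagonal ones depend on $\mu_a$, so the conditional variance of $\mu_a$ is $1/(2nm_a)$. The unobserved corner of the block is $(\mu_a+G_a')/10$, where $G_a'$ is independent of $\mu_a$ and of the observed entries. In the contribution of this corner to $\text{tr}[\rho A]$, the coefficient of $\mu_a$ is at least $(m_a-n)r_{2m_a}/10\ge m_ar_{2m_a}/20$. Given the answers, $\text{tr}[\rho A]$ is thus Gaussian with variance at least

$$\sum_a\frac{m_ar_{2m_a}^2}{800n}\ge\frac{\tau_{4n}(\rho)}{1600n}=V. \tag{C6}$$

The inequality holds because the levels $2m_a<s\le4m_a$ contribute at most $2m_ar_{2m_a}^2$ to $\tau_{4n}(\rho)$, and they exist only if block $a$ fits.

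Whatever the algorithm returns, the Gaussian density bound gives $\text{Prob}(|\varepsilon|<\sqrt V/2)\le1/\sqrt{2\pi}<0.4$. With probability at least $1/2$, we therefore have both $\|A\|\le1$ and $\varepsilon^2\ge V/4$. The worst-case mean-square error is at least $V/8$, which is Eq. (C3).

We apply Eq. (C3) first to $\rho$ with $n=N$. Next, let $A=A_L\otimes1$. Its action on a state of Schmidt rank $\chi$ follows from $\chi$ products with $A_L$, so Eq. (C3) also applies to $\rho_L$ with $n=N\chi$. The same holds for $\rho_R$. Averaging the three bounds gives $\sigma_\chi(N)^2\ge b_\chi(4N)^2/9600$, which completes the proof of Theorem 2. ∎

### 4. Proof of Theorem 3

We use induction on $N$, for all pairs of density matrices simultaneously. For $N\le50$, a single eigenstate drawn with probability $r_s$ gives $\sigma\le1\le50/N$. For $N>50$, put

$$m=\lfloor N/12\rfloor,\qquad N'=\lfloor N/2\rfloor-m.$$

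Then $m\ge4$, $N\le15m$, and $N'\ge2N/5$.

The state $\rho_L$ is a mixture of the uniform states on its $i$ leading levels, with probabilities $i(p_i-p_{i+1})$. Equivalently, it is the average over $u\in(0,1)$ of the uniform state on the $i(u)$ leading levels, where $i(u)$ is a nondecreasing step function. Define $j(u)$ in the same way for $\rho_R$. There is a $u_0\in[0,1]$ such that $i(u)j(u)\le m$ for $u<u_0$ and $i(u)j(u)\ge m+1$ for $u>u_0$. Splitting both averages at $u_0$ gives

$$\rho_{L,R}=u_0\,\rho'_{L,R}+(1-u_0)\,\rho''_{L,R}. \tag{C7}$$

We treat the four resulting terms of $\rho$ independently and omit those with zero weight.

The state $\rho'_L\otimes\rho'_R$ has rank at most $m$ and is evaluated exactly from its product eigenstates.

All eigenvalues of $\rho''_L\otimes\rho''_R$ are at most $1/(m+1)$, and so is its purity. For this state, we use Eq. (14) on all levels, with $n=m$ and $\chi=1$. The first term of Eq. (C1) is at most $1/(m^2-1)$ by Eq. (4). Since $i\not\sim i'$ implies $\max(i,i')>m$, each of the other two is at most $1/(2m^2)$ by Eq. (B2). The variance is thus at most $31/(15m^2)$.

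Each of the two mixed terms is a product of density matrices with weight $u_0(1-u_0)\le1/4$. We apply the induction hypothesis to each, with $N'$ states.

Altogether, at most $2m+2N'\le N$ product states are used, and

$$\sigma^2\le\frac{31}{15m^2}+\frac2{16}\,\frac{2500}{N'^2}\le\frac{465+1954}{N^2}<\frac{2500}{N^2}. \tag{C8}$$

This completes the induction. ∎
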